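\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Qf}{\mathfrak Q}
\newcommand{\As}{\mathsf A}
\newcommand{\Bs}{\mathsf B}
\newcommand{\Ms}{\mathsf M}
\newcommand{\Os}{\mathsf O}
\newcommand{\Ss}{\mathsf S}
\newcommand{\os}{\mathsf o}
\newcommand{\q}{\mathsf q}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cor}[1]{\langle #1\rangle}
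\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Blowup equations for Kleinian singularities]{Framed sheaves on ALE spaces\\ and blowup equations for Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove blowup equations for $\mathcal N=2$ $U(r)$ gauge theories on the minimal resolution $X$ of an arbitrary Kleinian singularity $\C^2/\Gamma$. Every correlator of point and surface observables on the moduli spaces of framed sheaves on $X$ is a finite sum of correlators of local operators on the orbifold, one for each twisted sector. This identity is exact in the equivariant parameters. The operators are unique and do not depend on the holonomy at infinity, and the twisted sectors cannot be omitted. For abelian holonomy we compute the low energy limit of all these correlators, on $X$ and on the orbifold, in terms of theta-functions of the root lattice. In type $A$ this gives the limits of the local operators as ratios of determinants of theta-functions. Bruzzo, Pedrini, Sala and Szabo had obtained the low energy equation for the singularity $A_1$ and the quadratic observable.
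\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary}

\subsection{Background}

The blowup formula of Fintushel and Stern \cite{FS} trades a surface observable on the exceptional curve of a blowup for a universal power series in the point observable. In higher rank this series was predicted to be a theta-function on the Seiberg-Witten curve \cite{LNS,MM}. For framed sheaves on the blowup of the plane, Nakajima and Yoshioka proved the theta-function formula in the low energy limit \cite{NY1}, and later an exact formula with universal coefficients \cite{NY3}.

Bruzzo, Pedrini, Sala and Szabo \cite{BPSS} developed the corresponding theory for the minimal resolution $X_k$ of $\C^2/\Z_k$. They constructed smooth moduli spaces of framed sheaves with prescribed holonomy at infinity and computed their partition functions. Their final theorem \cite[Section~7.3]{BPSS} is a blowup equation for $k=2$: the normalized generating function of the quadratic surface observable has a low energy limit, given by a ratio of theta-functions. Two questions remain open in their paper. The first is to find such an equation for $k\geq3$, where their generating function did not appear to factorize. The second, raised in \cite[Section~1.2]{BPSS}, is whether the exceptional curves can be replaced by a local operator on the orbifold, so that schematically
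\begin{equation}\label{eq:schematic}
\big\langle\exp\big(t\,\Os_2(S)\big)\big\rangle_{X_k}=\big\langle\Omega(t\,|\,\Os_1,\dots,\Os_r)\big\rangle_{[\C^2/\Z_k]}
\end{equation}
for a holomorphic function $\Omega$ of the $r$ Casimir observables.

The closest other results known to us are the following. Bonelli, Maruyoshi, Tanzini and Yagi \cite{BMTY} derived a theta-function for resolved toric singularities from a proposed factorization of the partition function without observables; see also \cite{DHSV}. Ohkawa \cite{Oh} compared the partition functions of $X_2$ and $[\C^2/\Z_2]$ with fundamental matter, as proposed in \cite{IMO}, again without surface observables. For $SU(2)$ Donaldson invariants of closed four-manifolds, there are relations attached to one embedded sphere due to Ruberman (see \cite[Theorem~2.1]{FS}) and Wieczorek \cite{Wi}.

\subsection{Overview}

We answer both questions for every finite subgroup $\Gamma\subset SL(2,\C)$, including the nontoric types $D$ and $E$, for every rank and for all Casimir observables. Equation \eqref{eq:schematic} turns out to be false with a single operator. It becomes true, even before the low energy limit is taken, once one sums over the representations of $\Gamma$ at the orbifold point.

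The proof uses Nakajima's description of both moduli spaces as quiver varieties \cite{N07}. Reflection functors \cite{Ma,N03} carry an integral on the resolution to an integral on the orbifold with a very different dimension vector. Hecke correspondences \cite{N98} then reduce it to a normal form. The relations used in this reduction are a geometric form of Nekrasov's Dyson-Schwinger equations \cite{Ne}. The number of reflections grows with the instanton number, but the normal form is unique, and so it stabilizes. A reduction to cotangent bundles of Grassmannians shows that reflections do not change the normal form modulo $\ve_1+\ve_2$. For the low energy limit we localize to Hilbert schemes and expand, following \cite{NY1,GNY}.

\subsection{Summary of results}

Let $X$ be the minimal resolution of $\C^2/\Gamma$. A \emph{holonomy} is an isomorphism class of $r$-dimensional representations of $\Gamma$. We write $\cor f^X_{u,w}$ for the generating series, in the instanton parameter $\q$, of the equivariant integrals of an observable $f$ over the moduli spaces of framed sheaves with holonomy $w$ at infinity and first Chern class labelled by $u$. Any number of adjoint and fundamental hypermultiplets is allowed. The same series for the orbifold is $\cor f^\orb_{u,w}$; there $u$ is the virtual representation of $\Gamma$ on the derived fibre at the origin. All identities are identities of formal series, and limits are taken coefficient by coefficient.

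\subsubsection{The exact blowup equation}

Let $G_\nu$ be the centralizer of a holonomy $\nu$, and let $T$ be the torus acting on $X$. The local operators in the twisted sector $\nu$ form a space $H_\nu\simeq H^*_{T\times G_\nu}(\pt)$.

\begin{theorem*}[Theorem \ref{thm:exact}]
For every $u$ and every polynomial $f$ in the point and surface observables, there are unique series $\Omega_\nu\in H_\nu[\vec m][[\q]]$, where $\vec m$ are the masses, such that
\[
\cor f^X_{u,w}=\sum_\nu\,\cor{\Omega_\nu}^\orb_{\nu,w}\qquad\text{for every holonomy }w\ .
\]
Without adjoint matter and with fewer than $2r$ fundamental hypermultiplets, the $\Omega_\nu$ are polynomials in $\q$.
\end{theorem*}

The first nontrivial case is an analogue of Ruberman's relation in all ranks and types. It shows that \eqref{eq:schematic} fails without the twisted sectors whenever $r\geq2$ (Corollary \ref{cor:ruberman}).

\subsubsection{Seiberg-Witten geometry}

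Suppose that $w$ is a sum of characters $\eta_1,\dots,\eta_r$, as it always is for $X=X_k$. Let $\Os_s$ and $\Os_s(S)$ be the slant products of $\ch_s$ of the universal sheaf with a point and with a curve class $S$. Put
\[
\mathcal Z(p,S)=\sum_u\,\xi^{c_1}\,\Big\langle\exp\sum_{s\geq1}\big(p_s\,\Os_s+\Os_s(S_s)\big)\Big\rangle_{u,w}\ .
\]

\begin{theorem*}[Theorem \ref{thm:theta}]
Both on $X$ and on the orbifold, $\mathcal Z(p,S)/\mathcal Z(0,0)$ is regular at $\ve_1=\ve_2=0$, with value
\[
\exp\Big(\sum_sp_s\,\os_s+\frac12\sum_{s,s'}\mathsf T_{ss'}\,S_s\cdot S_{s'}\Big)\ \frac{\Theta_{\vec\eta}\,(\vec z\,|\,\tau)}{\Theta_{\vec\eta}\,(\vec z\,|\,\tau)\big|_{S=0}}\ ,\qquad z_\alpha=\log\xi+\sum_s\frac{\partial\os_s}{\partial a_\alpha}\,S_s\ .
\]
Here $\Theta_{\vec\eta}$ is the theta-function of $r$ copies of the root lattice with characteristic $\vec\eta$. The expectation values $\os_s$, the contact terms $\mathsf T_{ss'}$ and the period matrix $\tau$ are those of the gauge theory on $\C^2$.
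\end{theorem*}

The case treated in \cite{BPSS} is $X=X_2$ with only $S_2$ nonzero. For cyclic $\Gamma$ of order $k$, the two theorems together express the low energy limits of the operators $\Omega_\nu$ through ratios of determinants of size $k^{r-1}$ whose entries are derivatives of theta-functions (Theorem \ref{thm:cramer}). For $k=r=2$ we obtain the squares of the two Fintushel-Stern functions (Appendix \ref{app}). In types $D$ and $E$ we determine the $\Omega_\nu$ by a recursion, but we do not have a closed formula.

\section{Preliminaries on framed sheaves}

\subsection{ALE spaces}\label{sec:ale}

Fix $r\geq1$ and a nontrivial finite subgroup $\Gamma\subset SL(L)$, where $L=\C^2$. Let $\rho_i$, $i\in I$, be its irreducible representations, with $\rho_0$ trivial. Put $\delta_i=\dim\rho_i$, let $\widehat C$ be the affine Cartan matrix, and let $e_i$ be the standard basis of $\Z^I$. We identify holonomies with vectors $w\in\N^I$ such that $\delta\cdot w=r$, and put $G_w=\prod_iGL(w_i)$.

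If $\Gamma$ is cyclic we take it to be diagonal, and $T$ is the diagonal torus of $GL(L)$. Otherwise $T$ is the group of scalars. The weights of $T$ on $L$ are $\ve_1,\ve_2$, which coincide in the second case. Put $R=H^*_T(\pt;\C)$ and $\hbar=\ve_1+\ve_2$. We use complex degrees in cohomology, and write $\e^x$ for a line bundle with first Chern class $x$.

The minimal resolution $X$ has exceptional curves $D_i$, $i\neq0$. They span the root lattice $\Qf$ inside $\Pf=H^2(X;\Z)$, and the intersection form $y\cdot y'$ is negative definite. Gluing $X$ to $[(\PP^2\setminus\{0\})/\Gamma]$ gives an orbifold $\bar X=X\cup\ell_\infty$. The tautological bundles $\Rc_i$ on $\bar X$ agree $T$-equivariantly with $\Oc\otimes\rho_i$ away from the exceptional curves, and $c_1(\Rc_i)\cdot D_j=\delta_{ij}$.

For $y\in\Pf$ put $\Lc_y=\bigotimes_{i\neq0}(\det\Rc_i)^{y\cdot D_i}$. Its restriction to $\ell_\infty$ is given by a character of $\Gamma$, and this identifies $\Pf/\Qf$ with the group of characters. A power of $\Lc_y$ is equivariantly trivial away from the curves $D_i$. Hence the equivariant first Chern class of $\Lc_y$ is the rational combination of the equivariant classes $[D_i]$ that represents $y$. We denote it again by $y$.

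\subsection{Quiver varieties}

For $v\in\N^I$ and a holonomy $w$, let $V=\bigoplus_iV_i\otimes\rho_i$ and $W=\bigoplus_iW_i\otimes\rho_i$ have multiplicities $v$ and $w$. An \emph{ADHM datum} consists of $\Gamma$-equivariant maps $B\colon L^\vee\otimes V\to V$, $\imath\colon W\to V$ and $\jmath\colon\e^{-\hbar}V\to W$ for which
\begin{equation}\label{eq:complex}
\e^{-\hbar}\,V\ \xrightarrow{\ \sigma=(B,\jmath)\ }\ U:=(L^\vee\otimes V)\oplus W\ \xrightarrow{\ \varpi=(B,\imath)\ }\ V
\end{equation}
is a complex; here $\e^{-\hbar}=\wedge^2L^\vee$. A subscript $i$ denotes the multiplicity space of $\rho_i$.

Call $\zeta\in\mathbb R^I$ \emph{generic} if $\zeta\cdot\delta>0$ and $\zeta$ is orthogonal to no affine root. A datum is \emph{$\zeta$-stable} if the following holds for all $B$-invariant $\Gamma$-submodules $V'\subset V$: one has $\zeta\cdot\dim V'>0$ when $0\neq V'\subset\ker\jmath$, and $\zeta\cdot\dim V/V'<0$ when $\imath(W)\subset V'\neq V$. (The sign is opposite to that of \cite{N07}.) Let $\Mf^\zeta(v,w)$ be the moduli space of $\zeta$-stable data. It carries a $T\times G_w$-equivariant universal complex \eqref{eq:complex}, and we put
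\[
\Cc_i=U_i-(1+\e^{-\hbar})\,V_i\ ,\qquad\rk\Cc_i=u_i\ ,\quad\text{where }\ u=w-\widehat Cv\ .
\]
We use the following known results. All maps in them are $T\times G_w$-equivariant by construction.

\begin{theorem}\label{thm:known}
Let $\zeta$ be generic.
\begin{enumerate}
\item[(a)] \cite{N94,N98} If nonempty, $\Mf^\zeta(v,w)$ is smooth of dimension $2v\cdot w-v\cdot\widehat Cv$. Its $T$-fixed locus is compact, and its tangent class is
\begin{equation}\label{eq:tangent}
T\Mf=\big(W^\vee V+\e^\hbar\,V^\vee W-(1-L+\e^\hbar)\,V^\vee V\big)^\Gamma\ .
\end{equation}
\item[(b)] If all $\zeta_i>0$, stability means that $\imath(W)$ generates $V$. The resulting space $\Mf^\orb(v,w)$ parameterizes framed torsion free sheaves on $[\PP^2/\Gamma]$ \cite{VV}. In $\Mf^\orb(v,w)\times\Mf^\orb(v-e_i,w)$, the pairs whose second datum is the quotient of the first by a line in $\ker\sigma_i$ form a subvariety of pure half dimension, possibly empty \cite[Theorem~5.7]{N98}.
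\item[(c)] \cite{Ma,N03} If $\zeta_i>0$, then $\varpi_i$ is surjective. Replacing $V_i$ by $\e^\hbar\ker\varpi_i$ defines an isomorphism $\Mf^\zeta(v,w)\simeq\Mf^{s_i\zeta}(v+u_ie_i,w)$, where $s_i$ is the simple reflection. (A space with a negative dimension $v_i$ is empty.)
\item[(d)] \cite{KN,N07} There is a $\zeta^\circ$ with $\zeta^\circ\cdot\delta=0$ such that $\Mf^\zeta(v,w)$ is one and the same space $\Mf^X(v,w)$ for all generic $\zeta$ in a neighbourhood of $\zeta^\circ$ depending only on $v$. The disjoint union of these spaces over $v$ parameterizes the torsion free sheaves on $\bar X$ framed by $\Oc\otimes W$ along $\ell_\infty$. The universal sheaf $\Ec$ is the cohomology of a monad
\[
\bigoplus_i\e^{-\hbar}V_i\boxtimes\Rc_i(-\ell_\infty)\longrightarrow\bigoplus_iU_i\boxtimes\Rc_i\longrightarrow\bigoplus_iV_i\boxtimes\Rc_i(\ell_\infty)\ ,
\]
and $V_0=-\chi(\Ec(-\ell_\infty))$, $T\Mf=-\chi(\Ec,\Ec(-\ell_\infty))$.
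\end{enumerate}
\end{theorem}

In particular the sheaves in $\Mf^X(v,w)$ have first Chern class $c_1(u):=\sum_iu_i\,c_1(\Rc_i)$.

\begin{remark}
For $\Gamma=\Z_k$, the stack $\mathscr X_k$ of \cite{BPSS} is a root stack of $\bar X$ along $\ell_\infty$, and the framing sheaves $\Fc_\infty^{0,\vec w}$ used there are pulled back from $\ell_\infty$. Framed sheaves on $\mathscr X_k$ therefore descend uniquely to $\bar X$. The monad gives a bijective morphism from $\Mf^X(v,w)$ to the smooth moduli space of \cite{BPSS}, and this is an isomorphism by Zariski's main theorem. Their natural bundle is $V_0$.
\end{remark}

\subsection{Correlators}\label{sec:cor}

Let $\Lambda$ be the graded polynomial ring over $R$ in the symbols $c_j(\Cc_i)$, with $i\in I$ and $j\geq1$. Its elements define cohomology classes on every $\Mf^\zeta(v,w)$. Fix a point $P\in X^T$. Using $\Ec=\sum_i\Cc_i\boxtimes\Rc_i$ on $X$, define for fixed $u$ the \emph{point and surface observables}
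\[
\Os_s=\ch_s(\Ec)/[P]\in\Lambda\ ,\qquad\Os_s(S)=\ch_s(\Ec)/S\in\Lambda\qquad\big(S\in\textstyle\bigoplus_i\C\,[D_i]\big)\ .
\]
Modulo $\ve_1,\ve_2$ one has $\Os_s=\sum_i\delta_i\ch_s(\Cc_i)$ and $\Os_{s+1}(D_i)=\ch_s(\Cc_i)$. By induction on the degree, these observables generate $\Lambda$ over $R$.

The matter content is given by two polynomials $\As(x)=\prod_{l=1}^{N'}(x+m'_l)$ and $\Bs(x)=\prod_{l=1}^N(x+m_l)$, with $N',N\geq0$. We denote the associated multiplicative classes by the same letters, and write $\vec m$ for the list of all masses.

\begin{definition}
Put $\Ms=\As(T\Mf)\,\Bs(V_0)$. For $f\in\Lambda$, for $u\in\Z^I$ with $\delta\cdot u=r$, and for $\star\in\{X,\orb\}$, the \emph{correlator} of $f$ is
\[
\cor f^\star_{u,w}=\sum_{v\,:\ w-\widehat Cv=u}\q^{v_0}\int_{\Mf^\star(v,w)}f\,\Ms\ ,
\]
where the integrals are $T\times G_w$-equivariant and are defined by localization.
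\end{definition}

Let $J_u\subset\Lambda$ be the ideal generated by the $c_j(\Cc_i)$ with $j\geq0$ and $j>u_i$. If some $u_i$ is negative, then $J_u$ contains $c_0=1$. If $u=\nu$ is a holonomy, evaluation on the point $\Mf(0,\nu)$, where $\Cc_i=W_i$, identifies $\Lambda/J_\nu$ with $H^*_{T\times G_\nu}(\pt)$. We fix a graded $R$-submodule $H_\nu$ with
\[
\Lambda=H_\nu\oplus J_\nu\ ,
\]
for example $H_\nu=R[c_j(\Cc_i):j\leq\nu_i]$. Its elements are the \emph{local operators in the sector $\nu$}. For the untwisted sector $\nu=re_0$ one can take $H_\nu=R[\Os_1,\dots,\Os_r]$.

\section{Relations among correlators}\label{sec:relations}

In this section the masses are nonzero complex numbers. We complete $\Lambda$, $H_\nu$ and all cohomology rings with respect to the degree, and integrate degree by degree. We identify K-theory classes with their Chern characters. After a choice of $\log\As(0)$ and $\log\Bs(0)$, the multiplicative classes $\As$ and $\Bs$ are defined and invertible on any Chern character, even one of fractional rank.

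\subsection{States}

A \emph{charge} is a pair $\hat u=(u,n)\in\Z^I\times\Z$ with $\delta\cdot u=r$. It is \emph{dominant} if $u$ is a holonomy. The vectors $\gamma_i=(\widehat Ce_i,\delta_{i0})$ are linearly independent. We write $\hat u\leq\hat w$ if $\hat w-\hat u=\sum_iv_i\gamma_i$ with $v\in\N^I$.

A \emph{state} is a formal sum $\Phi=\sum_{\hat u}\Phi_{\hat u}\,[\hat u]$, with coefficients in the completion $\widehat\Lambda$, which is supported in a finite union of cones $\{\hat u\geq\hat u^0\}$. In the coefficient of $[\hat u]$ the symbol $\Cc_i$ has rank $u_i$. For a dominant charge $\hat w=(w,n')$ put
\[
\cor{f\,[\hat u]}^\zeta_{\hat w}=\int_{\Mf^\zeta(v,w)}f\,\Ms\qquad\text{if }\ \hat w-\hat u=\sum_iv_i\gamma_i\ \text{ with }v\in\N^I\ ,
\]
and zero otherwise. This extends to states, since only finitely many terms contribute. The same notation is used with $X$ or $\orb$ in place of $\zeta$. Then
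\begin{equation}\label{eq:dictionary}
\sum_{n'}\q^{n'}\,\cor{f\,[(u,n)]}^\star_{(w,n')}=\q^n\,\cor f^\star_{u,w}\ .
\end{equation}

Let $\kappa_{li}\in K_T(\pt)$ be the multiplicity of $\rho_l$ in $(1-L^\vee+\e^{-\hbar})\otimes\rho_i$. It has rank $\widehat C_{li}$, and $\kappa:=\kappa_{ii}=1+\e^{-\hbar}$ is invertible. For $g\in\widehat\Lambda$ we abbreviate by $g(\Cc-\kappa_{\bullet i}E)$ the result of the substitution $\Cc_l\mapsto\Cc_l-\kappa_{li}E$. Define
\[
\Ms_i=\As\big(-\kappa^{-1}\,\Cc_i^\vee\,\Cc_i\big)\ \Bs\big(-\kappa^{-1}\,\Cc_i\big)^{\delta_{i0}}\ \in\ \widehat\Lambda^\times\ .
\]

\begin{lemma}\label{lem:modification}
Replacing $V$ by $V+E\otimes\rho_i$ replaces $\Cc_l$ by $\Cc_l-\kappa_{li}E$. It leaves unchanged the class $\Ms\,\Ms_i^{-1}$ and the classes $\Cc_l-\kappa_{li}\,\kappa^{-1}\Cc_i$.
\end{lemma}

\begin{proof}
The assertions about $\Cc_l$ follow from its definition. By \eqref{eq:tangent}, the tangent class changes by
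\[
\Cc_i^\vee E+\e^\hbar E^\vee\Cc_i-(1+\e^\hbar)\,E^\vee E\ .
\]
Since $\kappa^\vee=\e^\hbar\kappa$, the class $-\kappa^{-1}\Cc_i^\vee\Cc_i$ changes by the same amount. Finally, both $V_i$ and $-\kappa^{-1}\Cc_i$ change by $E$.
\end{proof}

\subsection{Hecke relations}

Fix $\hat u$ and $i$. Let $\Res\colon\widehat\Lambda[[x]]\to\widehat\Lambda$ be the continuous $\widehat\Lambda$-linear map with $\Res(x^n)=c_{n-u_i-1}(-\Cc_i^\vee)$, where Chern classes of negative degree are zero.

\begin{proposition}\label{prop:hecke}
Let $g\in\widehat\Lambda$, $j\geq0$ and $j>u_i$. Then $\cor{\,\cdot\,}^\orb_{\hat w}$ vanishes, for every dominant $\hat w$, on the state
\begin{equation}\label{eq:hecke}
\Ms_i^{-1}\,g\,c_j(\Cc_i)\,[\hat u]\ -\ \Ms_i^{-1}\,\Res\Big((\hbar-x)^{j-u_i-1}\,g\big(\Cc-\kappa_{\bullet i}\,\e^x\big)\Big)\,[\hat u+\gamma_i]\ .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathfrak H$ be the moduli scheme of data in $\Mf^\orb(v,w)$ together with a line $E\subset V_i$ killed by $\sigma_i$. Put $x=c_1(E)$. Let $p$ and $p'$ be the projections to $\Mf^\orb(v,w)$ and $\Mf^\orb(v-e_i,w)$; primes refer to the quotient datum. The dimensions of these two spaces differ by $2u_i+2$. By Theorem \ref{thm:known}(b), $\mathfrak H$ has pure dimension $\dim\Mf^\orb(v,w)-u_i-1$.

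The kernel $K=\ker\varpi_i$ is a vector bundle, and $\Cc_i=K-\e^{-\hbar}V_i$. By definition $\mathfrak H$ is the zero scheme, in the bundle of lines in $V_i$, of the map $\e^{-\hbar}E\to K$ induced by $\sigma_i$.

There is a second description. As $\rho_i$ does not occur in $L\otimes\rho_i$, we have $U_i=U_i'$. A point of $\mathfrak H$ gives a hyperplane $K\subset K'$ containing the image of $\sigma_i'$, with $E=K'/K$. Conversely, such a hyperplane defines a datum with $V_i=U_i/K$, in which $\sigma_i$ is the composite of $V_i\to V_i'$ with $\sigma_i'$. The equations at the other vertices still hold, since $\sigma_i\varpi_i=\sigma_i'\varpi_i'$. The datum is generated by $W$, since $V'$ is and $\varpi_i$ is surjective. These constructions are inverse to each other in families. So $\mathfrak H$ is also the zero scheme, in the bundle of rank one quotients $E$ of $K'$, of the map $\e^{-\hbar}V_i'\to E$.

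Both zero schemes have the expected dimension, so in both descriptions the cycle of $\mathfrak H$ is an Euler class. For vector bundles $F,G$, the pushforward from the bundle of lines in $F$ sends $c_1(\Oc(1))^n\,\eu(G\otimes\Oc(1))$ to $c_{n+\rk G-\rk F+1}(G-F)$; both sides vanish if $F=0$. Therefore
\[
p_*\big((\hbar-x)^n\big)=c_{n+u_i+1}(\Cc_i)\ ,\qquad p'_*(x^n)=c_{n-u_i-1}(-\Cc_i'^{\,\vee})\qquad(n\geq0)\ .
\]
Now integrate $(\hbar-x)^{j-u_i-1}\,p^*(g\,\Ms\,\Ms_i^{-1})$ over $\mathfrak H$. Pushing forward by $p$ gives the first term of \eqref{eq:hecke}. By Lemma \ref{lem:modification}, pushing forward by $p'$ gives the second.
\end{proof}

We call the states \eqref{eq:hecke} \emph{Hecke relations}. They do not involve $w$.

\subsection{Normal forms}

A state $\Psi$ is \emph{reduced} if it is supported on dominant charges and $\Psi_{\hat\nu}\in\widehat H_\nu$ for all $\hat\nu=(\nu,n)$. Since $\Mf(0,\nu)$ is a point, a reduced state satisfies
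\begin{equation}\label{eq:recursion}
\Psi_{\hat\nu}\big|_{\Mf(0,\nu)}=\cor\Psi^\orb_{\hat\nu}-\sum_{\hat\nu'<\hat\nu}\big\langle\Psi_{\hat\nu'}\,[\hat\nu']\big\rangle^\orb_{\hat\nu}\ .
\end{equation}
Restriction to this point is injective on $\widehat H_\nu$. By induction, $\Psi_{\hat\nu}$ is determined by the values $\cor\Psi^\orb_{\hat w}$ with $\hat w\leq\hat\nu$, and vanishes if they do.

\begin{proposition}\label{prop:normal}
For every state $\Phi$ there is a unique reduced state $\Red\Phi$ with $\cor{\Red\Phi}^\orb_{\hat w}=\cor\Phi^\orb_{\hat w}$ for all dominant $\hat w$. The map $\Red$ is $R$-linear, and $\Phi-\Red\Phi$ is a sum of Hecke relations which is finite in each charge and degree.
\end{proposition}

\begin{proof}
Uniqueness, and hence linearity, follow from \eqref{eq:recursion}. For existence let $\Phi=f\,[\hat u]$. Write
\[
f=f'+\sum_i\ \sum_{j\geq0,\ j>u_i}\Ms_i^{-1}\,g_{ij}\,c_j(\Cc_i)\ ,
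\]
where $f'\in\widehat H_u$ if $\hat u$ is dominant and $f'=0$ otherwise. The relations \eqref{eq:hecke} move the $i$-th sum to the charge $\hat u+\gamma_i$. The $j$-th term is sent to degrees at least $j-2u_i-2$, so the result converges. Repeat this at the new charges. Each step raises the charge by one of the $\gamma_i$, so a given charge is reached only finitely many times. The terms left behind form a reduced state supported on the charges $\geq\hat u$. The general case follows by summation.
\end{proof}

\subsection{Reflections}

Define an operator on states with finite support by
\[
\Ss_i\big(\Ms_i^{-1}g\,[\hat u]\big)=\Ms_i^{-1}\,g\big(\Cc-\kappa_{\bullet i}\,\e^\hbar\,\Cc_i\big)\,[\hat u-u_i\gamma_i]\ .
\]
The isomorphism of Theorem \ref{thm:known}(c) replaces $V$ by $V+\e^\hbar\Cc_i\otimes\rho_i$. By Lemma \ref{lem:modification},
\begin{equation}\label{eq:reflection}
\cor\Phi^{s_i\zeta}_{\hat w}=\cor{\Ss_i\Phi}^\zeta_{\hat w}\qquad\text{for generic $\zeta$ with }\zeta_i>0\ .
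\end{equation}

\begin{lemma}\label{lem:hbar}
$\Red(\Ss_i\Phi)\equiv\Red\Phi\pmod\hbar$.
\end{lemma}

\begin{proof}
Everything in this section also applies to the quiver with one vertex and no arrows, without matter. There $\Cc=W-\kappa V$, the charges are the integers $u=\rk\Cc$, and $\gamma=2$. Denote its ring of classes by $\Lambda_1$. We treat this case first.

For $\zeta>0$ and $\zeta<0$ the moduli spaces are the cotangent bundles of the Grassmannians of quotients $V$ of $W$ and of subspaces $\e^{-\hbar}V$ of $W$. Let $a_\alpha$ be the weights of $W$. In both cases the torus-fixed points are indexed by the subsets $J$ of cardinality $v$. At $\hbar=0$ both fixed points indexed by $J$ have $V=\sum_{\alpha\in J}\e^{a_\alpha}$ and tangent weights $\pm(a_\alpha-a_\beta)$, with $\alpha\in J$ and $\beta\notin J$. So no integral has a pole along $\hbar=0$, and by \eqref{eq:reflection} all correlators of $\Ss\Phi-\Phi$ for $\zeta>0$ vanish at $\hbar=0$. By induction on the charge, \eqref{eq:recursion} shows that $\Red(\Ss\Phi-\Phi)$ is divisible by $\hbar$. Thus for $h\in\widehat\Lambda_1$ we have
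\begin{equation}\label{eq:rankone}
\Ss(h\,[u])-h\,[u]=(\text{sum of Hecke relations})+\hbar\,\Psi\ ,
\end{equation}
with all terms supported on charges $\geq-|u|$.

Now return to the general case, with $\Phi=f\,[\hat u]$. Embed $\Lambda_1$ in $\Lambda$ by $\Cc\mapsto\Cc_i$. Then $\Lambda$ is the polynomial ring over $\Lambda_1$ in the components of positive degree of the classes $\Cc_l-\kappa_{li}\,\kappa^{-1}\Cc_i$, $l\neq i$. Write $f=\Ms_i^{-1}\sum_gg\,h_g$, where $g$ runs over the monomials in these components and $h_g\in\widehat\Lambda_1$. By Lemma \ref{lem:modification}, each $g$ is unchanged by the substitutions in \eqref{eq:hecke} and in $\Ss_i$. Hence the map
\[
h\,[u_i+2n]\ \longmapsto\ \Ms_i^{-1}\,g\,h\,[\hat u+n\gamma_i]\qquad(n\in\Z)
\]
takes Hecke relations to Hecke relations and intertwines $\Ss$ with $\Ss_i$. Apply it to \eqref{eq:rankone} with $h=h_g$ and sum over $g$. The sum converges, since there are finitely many $g$ in each degree. So $\Ss_i\Phi-\Phi$ is a sum of Hecke relations plus $\hbar$ times a state, and the lemma follows from Propositions \ref{prop:hecke} and \ref{prop:normal}.
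\end{proof}

\section{Blowup equations}

From now on the masses are again indeterminates, of degree one.

\subsection{The exact equation}

\begin{theorem}\label{thm:exact}
Let $f\in\Lambda$ and $u\in\Z^I$ with $\delta\cdot u=r$.
\begin{enumerate}
\item There are unique series $\Omega_\nu\in H_\nu[\vec m][[\q]]$, indexed by the holonomies $\nu$, such that
\begin{equation}\label{eq:exact}
\cor f^X_{u,w}=\sum_\nu\,\cor{\Omega_\nu}^\orb_{\nu,w}\qquad\text{for every holonomy }w\ .
\end{equation}
\item If $N'=0$ and $N<2r$, each $\Omega_\nu$ is a polynomial in $\q$.
\item Modulo $\hbar$, the coefficient of $\q^n$ in $\Omega_\nu$ is the coefficient of $[(\nu,n)]$ in $\Red(f\,[(u,0)])$.
\item There are series $g_\nu\in H_\nu[\vec m][[\q]]$ such that
\[
\cor f^\orb_{u,w}-\cor f^X_{u,w}=\hbar\,\sum_\nu\,\cor{g_\nu}^X_{\nu,w}\qquad\text{for every holonomy }w\ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
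Let $\Phi=f\,[\hat u]$, and first give the masses nonzero numerical values.

Let $\zeta$ be generic. As $\zeta\cdot\delta>0$, only finitely many positive roots pair negatively with $\zeta$. If $\zeta_i<0$, then $s_i\zeta$ has one such root less. So \eqref{eq:reflection} gives indices $i_1,\dots,i_l$, depending only on $\zeta$, such that $\cor\Phi^\zeta_{\hat w}=\cor{\Ss_{i_l}\cdots\Ss_{i_1}\Phi}^\orb_{\hat w}$. The reduced state $\Psi^\zeta=\Red(\Ss_{i_l}\cdots\Ss_{i_1}\Phi)$ satisfies
\[
\cor{\Psi^\zeta}^\orb_{\hat w}=\cor\Phi^\zeta_{\hat w}\quad\text{for all }\hat w\ ,\qquad\Psi^\zeta\equiv\Red\Phi\pmod\hbar\ ,
\]
by Proposition \ref{prop:normal} and Lemma \ref{lem:hbar}. By \eqref{eq:recursion}, $\Psi^\zeta$ is supported on the charges $\hat\nu\geq\hat u$, and $\Psi^\zeta_{\hat\nu}$ depends only on the finitely many integrals $\cor\Phi^\zeta_{\hat w}$ with $\hat u\leq\hat w\leq\hat\nu$. For $\zeta$ near $\zeta^\circ$ these equal $\cor\Phi^X_{\hat w}$. Hence each coefficient stabilizes as $\zeta\to\zeta^\circ$. The limit is a reduced state $\Red^X\Phi$ with
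\begin{equation}\label{eq:redX}
\cor{\Red^X\Phi}^\orb_{\hat w}=\cor\Phi^X_{\hat w}\quad\text{for all }\hat w\ ,\qquad\Red^X\Phi\equiv\Red\Phi\pmod\hbar\ .
\end{equation}

We claim that each coefficient of $\Red^X\Phi$, as a function of the masses, lies in $H_\nu[\vec m]$. Suppose that this holds for the charges below $\hat\nu$. Then the right-hand side of \eqref{eq:recursion} is a polynomial in $\vec m$ whose coefficients are finite sums of homogeneous rational functions of the equivariant parameters. For all nonzero values of the masses, each homogeneous component lies in $H^*_{T\times G_\nu}(\pt)$, since this is true of the left-hand side. By interpolation the same holds for each coefficient of this polynomial. This proves the claim. The same argument applies to $\Red\Phi$.

Now take $\hat u=(u,0)$ and $\Omega_\nu=\sum_n\q^n\,(\Red^X\Phi)_{(\nu,n)}$. Assertions (1) and (3) follow from \eqref{eq:dictionary} and \eqref{eq:redX}, and uniqueness follows from \eqref{eq:recursion}.

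For (2) we may assume that $f$ is homogeneous. If $w-\widehat Cv=u$, the dimensions of $\Mf(v,w)$ and $\Mf(v-b,w)$ differ by $2b\cdot u+b\cdot\widehat Cb$. By induction, \eqref{eq:recursion} shows that the coefficient at $\hat u+\sum_ib_i\gamma_i$ is homogeneous of degree
\begin{equation}\label{eq:degree}
\deg f+(N'-1)\big(2b\cdot u+b\cdot\widehat Cb\big)+Nb_0\ .
\end{equation}
For fixed $\nu=u+\widehat Cb$, the vector $b$ is determined up to multiples of $\delta$. If $N'=0$, adding $\delta$ lowers \eqref{eq:degree} by $2r-N$. So only finitely many coefficients are nonzero when $N<2r$.

For (4), extend $\Red^X$ linearly to states with coefficients in $\Lambda[\vec m]$. By \eqref{eq:recursion}, on reduced states it is the identity plus an operator that strictly raises the charge. It is therefore bijective on reduced states. By \eqref{eq:redX} we can write $\Red\Phi-\Red^X\Phi=\hbar\,\Red^X\Psi$ with $\Psi$ reduced and supported on the charges $\geq\hat u$. Taking orbifold correlators gives $\cor\Phi^\orb_{\hat w}-\cor\Phi^X_{\hat w}=\hbar\,\cor\Psi^X_{\hat w}$, which is (4).
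\end{proof}

\subsection{Twisted sectors}

\begin{corollary}\label{cor:ruberman}
Consider the pure gauge theory, $N=N'=0$, with $r\geq2$. Let $u=re_0$, so that $c_1=0$, and let $\nu=L\oplus\C^{r-2}$. For $i,l\neq0$ and every holonomy $w$,
\[
\big\langle\Os_2(D_i)\,\Os_2(D_l)\big\rangle^X_{u,w}=(D_i\cdot D_l)\ \cor1^\orb_{\nu,w}\ .
\]
Moreover, already for the trivial holonomy $w=u$, no formal power series $\Omega$ in $\Os_1,\dots,\Os_r$, $\ve_1,\ve_2$ and $\q$ satisfies $\cor{\Os_2(D_i)^2}^X_{u,w}=\cor\Omega^\orb_{u,w}$.
\end{corollary}

\begin{proof}
Here $\Os_2(D_i)=c_1(\Cc_i)$, and the degree \eqref{eq:degree} is $2-2rb_0-b\cdot\widehat Cb$. It is nonnegative only if $b=0$, or if $b_0=0$ and $b$ is a root. The coefficient at $b=0$ vanishes because $c_1(\Cc_i)\in J_u$. In the other case dominance forces $b$ to be the highest root $\delta-e_0$, and then $u+\widehat Cb=\nu$. The coefficient is a number, so it can be computed modulo $\hbar$ by Hecke relations.

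The relation with $j=1$ and $g=c_1(\Cc_l)$ replaces $c_1(\Cc_i)\,c_1(\Cc_l)\,[\hat u]$ by $-\widehat C_{li}\,[\hat u+\gamma_i]$. For a positive root $b$ other than the highest one, there is an $i'\neq0$ with $(\widehat Cb)_{i'}=-1$. The relation at $i'$ with $j=0$ and $g=1$ then moves the class $1$ from $b$ to the root $b+e_{i'}$. So we reach the highest root with coefficient $-\widehat C_{li}=D_i\cdot D_l$.

For $w=u$ we have $\Mf^\orb(e_0,w)=T^*\PP^{r-1}$, and so
\[
\cor{\Os_2(D_i)^2}^X_{u,w}=-2\,\q\,\sum_{\alpha=1}^r\ \prod_{\beta\neq\alpha}\frac1{(a_\alpha-a_\beta)(a_\beta-a_\alpha+\hbar)}+O(\q^2)\ ,
\]
where $a_\alpha$ are the weights of $W$. The coefficient of $\q$ has negative degree. It is nonzero, even at $\hbar=0$, where all terms have the same sign for real $a_\alpha$. If $\Omega$ existed, its coefficient of $\q^0$ would vanish. Its coefficient of $\q$, evaluated on $W$, would then be a power series equal to this rational function, which is impossible.
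\end{proof}

\section{Seiberg-Witten geometry}

In this section $w$ is a sum of characters $\eta_1,\dots,\eta_r$, which we regard as cosets in $\Pf/\Qf$. The maximal torus of $G_w$ acts on them with weights $a_1,\dots,a_r$, and $a_{\beta\alpha}=a_\beta-a_\alpha$. A formal series is \emph{regular} if each of its coefficients, viewed as a rational function of $\ve_1,\ve_2$ over the field $\C(\vec a,\vec m)$, is regular at the origin.

\subsection{Factorization}

Let $Y$ be a smooth quasi-projective surface with a torus action whose fixed locus is compact. Let $\Lc_1,\dots,\Lc_r$ be equivariant line bundles. Let $\omega=(\omega_s)_{s\geq1}$ be linear combinations of equivariant cohomology classes, with formal variables as coefficients. Over the product of Hilbert schemes $Y^{[\vec n]}=\prod_\alpha Y^{[n_\alpha]}$, with universal ideals $\mathcal I_\alpha$, put
\[
\Ec^0=\bigoplus_\alpha\e^{a_\alpha}\Lc_\alpha\ ,\qquad\Ec=\bigoplus_\alpha\e^{a_\alpha}\Lc_\alpha\otimes\mathcal I_\alpha\ .
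\]
The classes $\Ec^0-\Ec$ and $\Ec^{0\vee}\Ec^0-\Ec^\vee\Ec$ are supported on the universal subschemes. Let $\mathcal V$ and $\mathcal T$ be their pushforwards to $Y^{[\vec n]}$. The terms of $\mathcal T$ with $\alpha=\beta$ form the tangent bundle of $Y^{[\vec n]}$; let $\mathcal T^{\rm mov}$ be the sum of the others. Define
\[
Z_Y(\vec\Lc;\omega)=\sum_{\vec n}\q^{n_1+\dots+n_r}\int_{Y^{[\vec n]}}\frac{\As(\mathcal T)\,\Bs(\mathcal V)}{\eu(\mathcal T^{\rm mov})}\ \exp\Big(\sum_s\int_Y\omega_s\,\ch_s(\Ec)\Big)\ .
\]
For $Y=\C^2$, trivial line bundles and $\omega_s=t_s$, this is the deformed Nekrasov partition function $Z(\ve_1,\ve_2,\vec a;\vec t\,)$. Put $\Fc=\ve_1\ve_2\log Z$; it is symmetric in $\ve_1,\ve_2$.

In the localization formula for $Z_Y$, a fixed subscheme splits into its parts supported on the connected components of the fixed locus of $Y$. All classes in the integrand are multiplicative for this splitting. So $Z_Y$ is a product over the components, and each factor depends only on the formal neighbourhood of the component with the restrictions of $\vec\Lc$ and $\omega$. In particular, for toric $Y$ with tangent weights $\ve_1^x,\ve_2^x$ at the fixed points $x$,
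\begin{equation}\label{eq:toric}
Z_Y(\vec\Lc;\omega)=\prod_xZ\big(\ve_1^x,\ve_2^x,\vec a+c_1(\vec\Lc)|_x\,;\,\omega|_x\big)\ .
\end{equation}

The next lemma is part of Nekrasov's conjecture, and is known in the standard cases \cite{NY1,NO}. Since we need it for all $t_s$ and all matter, we give a short proof by compactness, in the spirit of \cite{GNY}.

\begin{lemma}\label{lem:regular}
$\Fc$ is regular.
\end{lemma}

\begin{proof}
Take $Y=\PP^2$, trivial line bundles, $\omega_2=t_2+t'\,[0]$ and $\omega_s=t_s$ for $s\neq2$. Here $0$ is the fixed point with weights $\ve_1,\ve_2$. The Hilbert schemes are compact, and at $\ve_1=\ve_2=0$ the class $\eu(\mathcal T^{\rm mov})$ is invertible over $\C(\vec a)$. So $Z_Y$ and $\log Z_Y$ are regular. The class $[0]$ restricts to $\ve_1\ve_2$ at $0$ and to zero at the other fixed points. By \eqref{eq:toric},
\[
\frac{\partial\log Z_Y}{\partial t'}\Big|_{t'=0}=\frac{\partial\Fc}{\partial t_2}=\frac12\sum_\alpha a_\alpha^2-\q\,\frac{\partial\Fc}{\partial\q}\ ,
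\]
where we used $\int_{\C^2}\ch_2(\Ec)=\sum_\alpha\big(a_\alpha^2/(2\ve_1\ve_2)-n_\alpha\big)$. Hence the coefficients of positive powers of $\q$ in $\Fc$ are regular. The coefficient of $\q^0$ is $\sum_{s,\alpha}t_s\,a_\alpha^s/s!$.
\end{proof}

By Taylor expansion we can therefore substitute the Chern roots of $TX$ for $\ve_1,\ve_2$ in $\Fc$, and add cohomology classes to $\vec a$ and $\vec t$.

For $y\in\Pf$ let $\mathcal H(y)=-\chi(\bar X,\Lc_y(-\ell_\infty))\in K_T(\pt)$, and let $d(y)$ be its rank. By Theorem \ref{thm:known}(d) in rank one, $d(y)\geq0$, and $\mathcal H(y)=0$ when $\Lc_y$ is one of the tautological line bundles $\Rc_\eta$, including $\Oc$. Restriction to $D_i$ gives $d(y-D_i)-d(y)=y\cdot D_i+1$. Therefore
\begin{equation}\label{eq:d}
d(y)=-\tfrac12\,y\cdot y-h(\eta)\quad\text{for }y\in\eta\ ,\qquad\text{where }\ h(\eta)=-\tfrac12\,c_1(\Rc_\eta)^2\ .
\end{equation}
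For $\vec y\in\Pf^r$ define the edge factor
\[
\ell(\vec y\,)=\prod_\alpha\q^{d(y_\alpha)}\,\Bs\big(\e^{a_\alpha}\mathcal H(y_\alpha)\big)\ \prod_{\alpha\neq\beta}\frac{\As\big(\e^{a_{\beta\alpha}}\mathcal H(y_\beta-y_\alpha)\big)}{\eu\big(\e^{a_{\beta\alpha}}\mathcal H(y_\beta-y_\alpha)\big)}\ .
\]

\begin{proposition}\label{prop:factor}
For any classes $\omega_s$ on $X$ as above,
\[
\Big\langle\exp\sum_s\int_X\omega_s\,\ch_s(\Ec)\Big\rangle^X_{u,w}=\sum_{\substack{y_\alpha\in\eta_\alpha\\ y_1+\dots+y_r=c_1(u)}}\ell(\vec y\,)\ \exp\int_X\Fc(TX,\vec a+\vec y\,;\omega)\ .
\]
\end{proposition}

\begin{proof}
A framed sheaf fixed by the maximal torus of $G_w$ is the direct sum of its eigensheaves, which have rank one. It thus has the form $\bigoplus_\alpha\Lc_{y_\alpha}\otimes\mathcal I_\alpha$ with $y_\alpha\in\eta_\alpha$, and the fixed locus is a disjoint union of products $X^{[\vec n]}$; compare \cite[Sections~4.3 and 4.6]{BPSS}. By Theorem \ref{thm:known}(d), on such a component
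\[
V_0=\mathcal V+\sum_\alpha\e^{a_\alpha}\mathcal H(y_\alpha)\ ,\qquad T\Mf=\mathcal T+\sum_{\alpha\neq\beta}\e^{a_{\beta\alpha}}\mathcal H(y_\beta-y_\alpha)\ .
\]
So the left-hand side equals $\sum_{\vec y}\ell(\vec y\,)\,Z_X(\Lc_{y_1},\dots,\Lc_{y_r};\omega)$. It remains to show that $\log Z_X=\int_X\Fc(TX,\vec a+\vec y\,;\omega)$. Both sides are sums over the components of $X^T$, and we compare the summands.

At an isolated fixed point the action is formally linear with nonzero weights. The summands agree there by the definition of $\Fc$. This settles the cyclic case.

In the other cases $T=\C^*$, and there is also a fixed exceptional curve. Its normal weight $\hbar$ is positive. By \cite{BB}, its attracting set $Y$ is open in $X$ and equivariantly isomorphic to the total space of $\Oc_{\PP^1}(-2)$. Let a second copy of $\C^*$ rotate the base. The line bundles and the classes $\omega_s$ on $Y$ lift to the resulting two-dimensional torus, and \eqref{eq:toric} gives $\log Z_Y=\int_Y\Fc$ for this torus. Both sides can be computed by localization on the $T$-fixed loci, which are compact. We may therefore set the additional equivariant parameter to zero, and this gives the equality of the summands.
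\end{proof}

\begin{remark}
For $X=X_k$ the exponential is a product of $k$ deformed Nekrasov partition functions. Thus the generating function of \cite[Section~5.1]{BPSS} does factorize for every $k$. The additional terms displayed there for $k\geq3$ do not occur: the class $[D_i]$ restricts to zero at the fixed points outside $D_i$, and each fixed point contributes once.
\end{remark}

\subsection{The low energy limit}

Let $\Fc_0$ be the value of $\Fc$ at $\ve_1=\ve_2=0$. All derivatives below are taken at $\vec t=0$. Put
\[
\os_s=\frac{\partial\Fc_0}{\partial t_s}=\sum_\alpha\frac{a_\alpha^s}{s!}+O(\q)\ ,\qquad\mathsf T_{ss'}=\frac{\partial^2\Fc_0}{\partial t_s\,\partial t_{s'}}\ .
\]
Define a symmetric matrix $\tau$ by the identity of quadratic forms
\[
2\pi\ii\sum_{\alpha,\beta}\tau_{\alpha\beta}\,x_\alpha x_\beta=\sum_\alpha\log\big(\q\,\Bs(a_\alpha)\big)\,x_\alpha^2+\sum_{\alpha\neq\beta}\log\frac{\As(a_{\beta\alpha})}{a_{\beta\alpha}}\,(x_\beta-x_\alpha)^2-\sum_{\alpha,\beta}\frac{\partial^2\Fc_0}{\partial a_\alpha\partial a_\beta}\,x_\alpha x_\beta\ .
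\]
This is the matrix of effective couplings on $\C^2$. For the theories considered in \cite{BPSS} it gives the period matrix of the Seiberg-Witten curve \cite{NY1,NO}; our proofs do not use this interpretation. For $z_1,\dots,z_r\in\Pf\otimes\C$ put
\begin{align*}
\Theta_{\vec\eta}\,(\vec z\,|\,\tau)&=\sum_{y_\alpha\in\eta_\alpha}\exp\Big(-\pi\ii\sum_{\alpha,\beta}\tau_{\alpha\beta}\ y_\alpha\cdot y_\beta+\sum_\alpha z_\alpha\cdot y_\alpha\Big)\ ,\\
\mathsf n_{\vec\eta}&=\prod_\alpha\big(\q\,\Bs(a_\alpha)\big)^{-h(\eta_\alpha)}\ \prod_{\alpha\neq\beta}\Big(\frac{\As(a_{\beta\alpha})}{a_{\beta\alpha}}\Big)^{-h(\eta_\beta-\eta_\alpha)}\ ,
\end{align*}
using the same logarithms as in $\tau$. By \eqref{eq:d}, the product $\mathsf n_{\vec\eta}\,\Theta_{\vec\eta}$ is a power series in $\q$ which does not depend on the choice of logarithms. Finally, with $\xi^y=\exp(\log\xi\cdot y)$ and $\star\in\{X,\orb\}$, put
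\[
\mathcal Z^\star(p,S)=\sum_u\xi^{c_1(u)}\Big\langle\exp\sum_s\big(p_s\Os_s+\Os_s(S_s)\big)\Big\rangle^\star_{u,w}\ ,\qquad Z_0=\exp\int_X\Fc(TX,\vec a\,;0)\ .
\]
The series $Z_0=1+O(\q)$ depends neither on $u$ nor on $\vec\eta$.

\begin{theorem}\label{thm:theta}
For $\star=X$ and for $\star=\orb$, the series $Z_0^{-1}\mathcal Z^\star(p,S)$ is regular. Its value at $\ve_1=\ve_2=0$ is
\begin{equation}\label{eq:theta}
\mathsf n_{\vec\eta}\ \exp\Big(\sum_sp_s\,\os_s+\frac12\sum_{s,s'}\mathsf T_{ss'}\,S_s\cdot S_{s'}\Big)\ \Theta_{\vec\eta}\,(\vec z\,|\,\tau)\ ,\qquad z_\alpha=\log\xi+\sum_s\frac{\partial\os_s}{\partial a_\alpha}\,S_s\ .
\end{equation}
With $\xi$ adjoined to the coefficient field, the ratio $\mathcal Z^\star(p,S)/\mathcal Z^\star(0,0)$ is regular as well, and its value is the corresponding ratio of the expressions \eqref{eq:theta}.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:factor} with $\omega_s=S_s+p_s[P]$. Every term in the Taylor expansion of
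\[
\Fc(TX,\vec a+\vec y\,;\omega)-\Fc(TX,\vec a\,;0)
\]
is divisible by one of the compactly supported classes $[D_i]$ and $[P]$. Its integral over $X$ is therefore regular, and its value at the origin is the nonequivariant integral. The terms containing $c_1(TX)$ do not contribute, since $c_1(TX)\cdot D_i=0$. The value is thus
\[
\frac12\sum_{\alpha,\beta}\frac{\partial^2\Fc_0}{\partial a_\alpha\partial a_\beta}\ y_\alpha\cdot y_\beta+\sum_{\alpha,s}\frac{\partial\os_s}{\partial a_\alpha}\ y_\alpha\cdot S_s+\frac12\sum_{s,s'}\mathsf T_{ss'}\,S_s\cdot S_{s'}+\sum_sp_s\,\os_s\ .
\]
The edge factor is regular, with value
\[
\prod_\alpha\big(\q\,\Bs(a_\alpha)\big)^{d(y_\alpha)}\ \prod_{\alpha\neq\beta}\Big(\frac{\As(a_{\beta\alpha})}{a_{\beta\alpha}}\Big)^{d(y_\beta-y_\alpha)}\ .
\]
Only finitely many $\vec y$ contribute to each power of $\q$. Inserting \eqref{eq:d} and summing over $\vec y$ gives \eqref{eq:theta} for $\star=X$.

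The observables generate $\Lambda$, so $Z_0^{-1}\cor g^X_{u,w}$ is regular for all $g\in\Lambda$ and all $u$. By Theorem \ref{thm:exact}(4), the series $Z_0^{-1}\big(\cor f^\orb_{u,w}-\cor f^X_{u,w}\big)$ is $\hbar$ times a regular series. This proves \eqref{eq:theta} for $\star=\orb$.

For the last assertion we must show that the coefficient of $\q^0$ in \eqref{eq:theta} is nonzero at $p=S=0$. It is a sum of nonzero terms, indexed by the product of the finite nonempty sets $\{y\in\eta_\alpha:d(y)=0\}$. A generic linear function on $\Pf$ has a unique maximum on each of these sets. The corresponding power of $\xi$ occurs in only one term.
\end{proof}

\begin{remark}
Unlike Theorem \ref{thm:exact}, the regularity of $Z_0^{-1}\mathcal Z^X$ does not extend to all holonomies. Let $\Gamma$ be noncyclic, $w=L\oplus\C^{r-2}$ and $u=re_0$. Then $\Mf^X(\delta-e_0,w)\simeq X$, by the quiver construction of $X$. In the pure gauge theory the constant term of $\cor1^X_{u,w}$ is therefore $\int_X1=1/(|\Gamma|\,\ve_1\ve_2)$, and no factor of the form $1+O(\q)$ removes this pole.
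\end{remark}

\subsection{Local operators in type $A$}

Let $\Gamma$ be cyclic of order $k$, and put $\det u=\bigotimes_i\rho_i^{u_i}$. For $f\in\Lambda$ let $\vartheta_{\vec\eta}\,(f,u)$ be the value of $Z_0^{-1}\cor f^X_{u,w}$ at $\ve_1=\ve_2=0$. It is explicit: write $f$ as a polynomial in the observables, apply the corresponding derivatives in $p$ and $S$ to \eqref{eq:theta} at $p=S=0$, and take the coefficient of $\xi^{c_1(u)}$.

For a holonomy $\nu$, the group $G_\nu$ is a Levi subgroup of $GL(r)$. So $H^*_{G_\nu}(\pt)=\C[c_j(\Cc_i):j\leq\nu_i]$ is free over $H^*_{GL(r)}(\pt)$ of rank $r!/\prod_i\nu_i!$. Choose a homogeneous basis $\phi_{\nu,b}$.

\begin{theorem}\label{thm:cramer}
For $f\in\Lambda$ and $u$ as in Theorem \ref{thm:exact}, there are unique series $\Omega_{\nu,b}\in R[\vec m][\Os_1,\dots,\Os_r][[\q]]$, indexed by the $k^{r-1}$ pairs $(\nu,b)$ with $\det\nu=\det u$, such that
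\[
\cor f^X_{u,w}=\sum_{\nu,b}\big\langle\Omega_{\nu,b}(\Os_1,\dots,\Os_r)\,\phi_{\nu,b}\big\rangle^\orb_{\nu,w}\qquad\text{for every holonomy }w\ .
\]
Their values $\Omega^0_{\nu,b}$ at $\ve_1=\ve_2=0$ are given by Cramer's rule for the invertible system of $k^{r-1}$ equations
\begin{equation}\label{eq:system}
\vartheta_{\vec\eta}\,(f,u)=\sum_{\nu,b}\Omega^0_{\nu,b}(\os_1,\dots,\os_r)\ \vartheta_{\vec\eta}\,(\phi_{\nu,b},\nu)\ ,
\end{equation}
in which $\vec\eta$ runs over the $r$-tuples of characters with product $\det u$.
\end{theorem}

\begin{proof}
Modulo $J_\nu$ and $\ve_1,\ve_2$, the classes $s!\,\Os_s$ are the power sums in $H^*_{GL(r)}(\pt)$. By the graded Nakayama lemma, $H_\nu=\bigoplus_bR[\Os_1,\dots,\Os_r]\,\phi_{\nu,b}$ is a complement to $J_\nu$. The first assertion is Theorem \ref{thm:exact} for this choice, since $\nu\in u+\widehat C\,\Z^I$ implies $\det\nu=\det u$.

The expression \eqref{eq:theta} depends on $p$ only through $\exp\sum_sp_s\os_s$. So in the limit an insertion of $\Os_s$ is multiplication by $\os_s$, and Theorem \ref{thm:theta} gives \eqref{eq:system}. The series $\Omega^0_{\nu,b}(\os_1,\dots,\os_r)$ determines $\Omega^0_{\nu,b}$, because the constant terms of $\os_1,\dots,\os_r$ are algebraically independent.

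It remains to prove invertibility. The linear function $\frac1k\sum_iv_i-v_0$ vanishes on $\delta$, so it equals $\lambda(\widehat Cv)$ for some linear function $\lambda$. Multiply the row $\vec\eta$ by $\q^{\lambda(w)}$, where $w=\bigoplus_\alpha\eta_\alpha$, and the column $(\nu,b)$ by $\q^{-\lambda(\nu)}$. Then $\Mf^X(v,w)$ is weighted by $\q^{\sum_iv_i/k}$. The entries become power series in $\q^{1/k}$ whose constant terms come only from $v=0$, that is, from $w=\nu$. The matrix of constant terms is thus block diagonal. Its block for $\nu$ consists of all conjugates under the symmetric group of the polynomials $\phi_{\nu,b}(\vec a)$. These polynomials form a basis of the separable extension of fraction fields of $H^*_{GL(r)}(\pt)\subset H^*_{G_\nu}(\pt)$, so the block is invertible.
\end{proof}

\appendix

\section{$U(2)$ gauge theory on $X_2$}\label{app}

Let $k=r=2$ and $N=N'=0$. Take $u=(2,0)$ and $f=\exp(t\,\Os_2(D_1))$, expanded in powers of $t$. There are two sectors, $\nu=(2,0)$ and $\nu=(0,2)$, each with $\phi=1$. Put
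\[
\tau_0=\tau_{11}-2\tau_{12}+\tau_{22}\ ,\qquad2\pi\ii\,z=t\,\Big(\frac{\partial\os_2}{\partial a_2}-\frac{\partial\os_2}{\partial a_1}\Big)\ .
\]
Write $y_1=(j+n)D_1$ and $y_2=(j-n)D_1$, with $j=0$ in the first sector and $j=-\frac12$ in the second. At $\vec t=0$ the function $\Fc_0$ depends only on $a_{12}$, so the quadratic part of the summand of $\Theta_{\vec\eta}$ is $\q^{2j^2}\exp(2\pi\ii\,\tau_0n^2)$. In terms of the Jacobi theta-functions, with $\theta_3(z|\tau)=\sum_{n\in\Z}\exp(\pi\ii\tau n^2+2\pi\ii nz)$, the system \eqref{eq:system} reads
\begin{align*}
\e^{-\mathsf T_{22}t^2}\,\theta_3(2z|2\tau_0)&=\Omega^0_{(2,0)}\,\theta_3(0|2\tau_0)+\q^{1/2}\,\Omega^0_{(0,2)}\,\theta_2(0|2\tau_0)\ ,\\
\e^{-\mathsf T_{22}t^2}\,\theta_2(2z|2\tau_0)&=\Omega^0_{(2,0)}\,\theta_2(0|2\tau_0)+\q^{1/2}\,\Omega^0_{(0,2)}\,\theta_3(0|2\tau_0)\ .
\end{align*}
By the classical formulas for the squares of theta-functions, its solution is
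\[
\Omega^0_{(2,0)}=\e^{-\mathsf T_{22}t^2}\,\frac{\theta_4(z|\tau_0)^2}{\theta_4(0|\tau_0)^2}\ ,\qquad\Omega^0_{(0,2)}=-\q^{-1/2}\,\e^{-\mathsf T_{22}t^2}\,\frac{\theta_1(z|\tau_0)^2}{\theta_4(0|\tau_0)^2}\ .
\]
Up to normalization these are the squares of the two blowup functions of \cite{FS}.

As a check, put $a=a_{12}$. Then $\e^{\pi\ii\tau_0/2}=-\q^{1/2}a^{-2}\,(1+O(\q))$ and $\mathsf T_{22}=-2\q\,a^{-2}+O(\q^2)$. Hence
\[
\Omega^0_{(2,0)}=1-4\q\ \frac{\cosh(at)-1-\frac12a^2t^2}{a^4}+O(\q^2)\ ,\qquad\Omega^0_{(0,2)}=-\frac{4\sinh^2(at/2)}{a^2}+O(\q)\ .
\]
The poles at $a=0$ cancel in these terms, as Theorem \ref{thm:exact} requires. The leading term $-t^2$ of the second operator agrees with Corollary \ref{cor:ruberman}.

\begin{thebibliography}{DHSV}

\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

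\bibitem[BMTY]{BMTY} G.~Bonelli, K.~Maruyoshi, A.~Tanzini and F.~Yagi, \emph{$\mathcal N=2$ gauge theories on toric singularities, blow-up formulae and $W$-algebrae}, JHEP \textbf{01} (2013), 014, arXiv:1208.0790.

\bibitem[BPSS]{BPSS} U.~Bruzzo, M.~Pedrini, F.~Sala and R.~J.~Szabo, \emph{Framed sheaves on root stacks and supersymmetric gauge theories on ALE spaces}, Adv. Math. \textbf{288} (2016), 1175--1308, arXiv:1312.5554.

\bibitem[DHSV]{DHSV} R.~Dijkgraaf, L.~Hollands, P.~Su\l kowski and C.~Vafa, \emph{Supersymmetric gauge theories, intersecting branes and free fermions}, JHEP \textbf{02} (2008), 106.

\bibitem[FS]{FS} R.~Fintushel and R.~J.~Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. \textbf{143} (1996), 529--546.

\bibitem[GNY]{GNY} L.~G\"ottsche, H.~Nakajima and K.~Yoshioka, \emph{Instanton counting and Donaldson invariants}, J. Differential Geom. \textbf{80} (2008), 343--390.

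\bibitem[IMO]{IMO} Y.~Ito, K.~Maruyoshi and T.~Okuda, \emph{Scheme dependence of instanton counting in ALE spaces}, arXiv:1303.5765.

\bibitem[KN]{KN} P.~B.~Kronheimer and H.~Nakajima, \emph{Yang-Mills instantons on ALE gravitational instantons}, Math. Ann. \textbf{288} (1990), 263--307.

\bibitem[LNS]{LNS} A.~Losev, N.~Nekrasov and S.~Shatashvili, \emph{Issues in topological gauge theory}, Nucl. Phys. B \textbf{534} (1998), 549--611.

\bibitem[Ma]{Ma} A.~Maffei, \emph{A remark on quiver varieties and Weyl groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 649--686.

\bibitem[MM]{MM} M.~Mari\~no and G.~Moore, \emph{The Donaldson-Witten function for gauge groups of rank larger than one}, Comm. Math. Phys. \textbf{199} (1998), 25--69.

\bibitem[N94]{N94} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

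\bibitem[N98]{N98} H.~Nakajima, \emph{Quiver varieties and Kac-Moody algebras}, Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem[N03]{N03} H.~Nakajima, \emph{Reflection functors for quiver varieties and Weyl group actions}, Math. Ann. \textbf{327} (2003), 671--721.

\bibitem[N07]{N07} H.~Nakajima, \emph{Sheaves on ALE spaces and quiver varieties}, Mosc. Math. J. \textbf{7} (2007), 699--722.

\bibitem[NY1]{NY1} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005), 313--355.

\bibitem[NY2]{NY3} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. III. Blow-up formula from wall-crossing}, Kyoto J. Math. \textbf{51} (2011), 263--335, arXiv:0911.1773.

\bibitem[Ne]{Ne} N.~Nekrasov, \emph{BPS/CFT correspondence: non-perturbative Dyson-Schwinger equations and $qq$-characters}, JHEP \textbf{03} (2016), 181.

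\bibitem[NO]{NO} N.~Nekrasov and A.~Okounkov, \emph{Seiberg-Witten theory and random partitions}, in: The Unity of Mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 525--596.

\bibitem[Oh]{Oh} R.~Ohkawa, \emph{Functional equations of Nekrasov functions proposed by Ito-Maruyoshi-Okuda}, arXiv:1804.00771.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{On the $K$-theory of the cyclic quiver variety}, Int. Math. Res. Not. (1999), 1005--1028.

\bibitem[Wi]{Wi} W.~Wieczorek, \emph{Immersed spheres and finite type of Donaldson invariants}, arXiv:math/9811116.

\end{thebibliography}

\end{document}
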